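\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cro}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Strategy-proof and asymptotically Walrasian exchange\\ in economies with many agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks whether the conflict between strategy-proofness and efficiency in exchange economies disappears as the number of agents grows. Barber\`a and Jackson (1995) showed that it persists for anonymous and non-bossy rules. We construct deterministic rules under which most agents receive the trade they would choose in an idealized economy with a continuum of agents. We show that (i) these rules are exactly strategy-proof, individually rational and balanced, and their outcomes become Walrasian uniformly over all profiles of monotone preferences, and (ii) such uniform convergence is impossible for strategy-proof rules that treat equals equally. No prior, convexity or regularity assumption is needed. The construction also yields a deterministic, budget-balanced and asymptotically efficient double auction for indivisible goods with arbitrary complementarities.
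\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

In an exchange economy with a continuum of agents, nobody can move prices, and the Walrasian rule is strategy-proof, individually rational and efficient (Hammond, 1979). With finitely many agents, no rule has all three properties (Hurwicz, 1972; Serizawa, 2002). One might expect the cost of strategy-proofness to vanish in a large population. However, Barber\`a and Jackson (1995) showed that, under auxiliary axioms including anonymity and non-bossiness, strategy-proof exchange takes place in prespecified proportions and remains inefficient in the limit. C\'ordoba and Hammond (1998) and Kovalenkov (2002) recovered convergence for generic economies by relaxing exact incentive or feasibility requirements. To our knowledge, the underlying question has remained open: can a rule that is exactly strategy-proof, individually rational and balanced be nearly Walrasian in every large economy?

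A natural starting point is the \emph{direct strategy profile} of Chen, Wu and Xu (2024). They describe an equilibrium of an idealized large game by an auxiliary mapping from characteristics to randomized actions, and let each player of a finite game apply this mapping to her own characteristic. Under a continuity condition, the realized actions form an approximate equilibrium with high probability. In an exchange economy, the auxiliary mapping is demand at the equilibrium price. Since preferences are private, the idealized economy must now be built from reports, and incentives are preserved if each agent's version of it is built from the reports of the others.

To see what can go wrong, consider an even number $n$ of agents, each owning one unit of each of two goods. Preferences are Cobb--Douglas. Half of the agents spend two thirds of their income on the first good, and the rest spend one third. With prices summing to one, the continuum equilibrium price of the first good is $\frac12$. If each agent faces the price that clears the market of the others, the two groups face $\frac{3n-4}{6(n-1)}$ and $\frac{3n-2}{6(n-1)}$. Total demand for each good then exceeds supply by $\frac{n^2}{(3n-4)(3n-2)}$. Thus the rule is strategy-proof, but infeasible at this profile for every $n$.

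A small trading fee would cover this shortage. In general, two further difficulties arise. Equilibrium prices need not admit a continuous selection, so agents with almost the same information may face very different prices. Moreover, a fee raises no revenue when there is no trade, so it cannot protect a market that is on the verge of opening.

We deal with these difficulties in three steps. First, we give each agent a deterministic estimate of the economy that ignores her own report, in such a way that at every profile almost all agents hold \emph{exactly} the same estimate. This takes the place of the continuity condition. Second, we offer a few agents take-it-or-leave-it contracts, whose surplus covers the trades of those who mistakenly believe that the market is open. Third, we show that a single realization of all random choices works at every profile.

Our main result, Theorem~\ref{thm:main1}, answers the question affirmatively. It covers all monotone preferences, and measures distance from Walrasian equilibrium by the competitive gap used in core convergence theorems. The resulting rule sometimes treats identical agents differently. Our second result, Theorem~\ref{thm:main2}, shows that this cannot be avoided, even with two goods and convex preferences.

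Section~\ref{sec-model} sets out the finite and the idealized economies, and Section~\ref{sec-main} states the results. Section~\ref{sec-discussion} contains a counterexample, an application to double auctions and a review of earlier work. The remaining proofs are in Section~\ref{sec-appendix}.

\section{The basic model}\label{sec-model}

There are $\ell\ge2$ goods. Let $\Delta$ be the simplex of price vectors in $\bR^\ell_+$, and let $\one=(1,\dots,1)$. Inequalities between vectors are coordinatewise, and $x\gg y$ means that all of them are strict. We write $a_+=\max\{a,0\}$, and $\cM(X)$ for the set of probability distributions on a finite set $X$.

\subsection{Large finite economies}\label{subsec-finite}

There are $n$ agents. Agent $i$ has a known endowment $\omega_i\in[0,1]^\ell$ and a privately known preference $\succsim_i$. A \emph{preference} is a complete and transitive relation on $\bR^\ell_+$ that is monotone: $x\ge y$ implies $x\succsim y$, and $x\gg y$ implies $x\succ y$. Neither continuity nor convexity is assumed. The pair $(\omega_i,\succsim_i)$ is the agent's \emph{characteristic}. A \emph{rule} $f$ assigns a bundle $f_i(\succsim)\in\bR^\ell_+$ to each agent at each preference profile $\succsim$.

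\begin{defn}[Properties of rules]\rm
A rule $f$ is
\begin{itemize}
\item[(i)] \emph{strategy-proof} if $f_i(\succsim)\succsim_i f_i(\succsim_i',\succsim_{-i})$ for all $\succsim$, $i$ and $\succsim_i'$;
\item[(ii)] \emph{individually rational} if $f_i(\succsim)\succsim_i\omega_i$ for all $\succsim$ and $i$;
\item[(iii)] \emph{feasible} if $\sum_i f_i(\succsim)\le\sum_i\omega_i$ for all $\succsim$, and \emph{balanced} if equality always holds.
\end{itemize}
It \emph{treats equals equally} if agents with the same characteristic are always indifferent between each other's bundles.
\end{defn}

Following Anderson (1978), we measure how much income an agent could give up and still afford a bundle as good as the one she receives. Her \emph{competitive gap} at price $p\in\Delta$ and bundle $x_i$ is
\[
\gamma_i(p,x_i)=\sup\bigl\{(p\cdot\omega_i-p\cdot y)_+ : y\succsim_i x_i\bigr\}\in[0,1].
\]

\begin{defn}[$\varepsilon$-Walrasian allocation]\rm
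An allocation $(x_i)$ is \emph{$\varepsilon$-Walrasian} if there is a price $p\in\Delta$ such that $\frac1n\sum_i\gamma_i(p,x_i)\le\varepsilon$. We call $p$ a \emph{supporting price}.
\end{defn}

Since $\gamma_i(p,x_i)\ge(p\cdot\omega_i-p\cdot x_i)_+$, a balanced $\varepsilon$-Walrasian allocation also satisfies
\begin{equation}\label{eq-budget}
\frac1n\sum_i\bigl|p\cdot(x_i-\omega_i)\bigr|\le2\varepsilon .
\end{equation}

\subsection{Idealized large economies}\label{subsec-large}

Fix an integer $m\ge2$, and put $\eta=1/m$ and $B=m+\ell$. Net trades are restricted to the finite grid
\[
Z=\{z\in\eta\bZ^\ell : -\one\le z\le B\one\}.
\]
A \emph{type} is a strict ranking of $Z$. Let $\Theta$ be the set of types and $r=|\Theta|$. Each characteristic induces a type as follows. The trades with $\omega_i+z\ge0$ are ranked by applying $\succsim_i$ to $\omega_i+z$, all other trades are placed below them, and ties are broken by a fixed order. A type \emph{accepts} $z$ if $z=0$ or if it ranks $z$ above $0$.

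An \emph{idealized economy} is a distribution $\mu\in\cM(\Theta)$, viewed as a continuum of agents. An agent who trades pays a fee $b$, drawn uniformly from $[\eta,2\eta]$. At price $p$ her menu is
\[
M(p,b)=\{0\}\cup\{z\in Z: p\cdot z\le-b\}.
\]
Let $d(\tau,p,b)$ be the best element of this menu for type $\tau$. Mean excess demand and the volume of trade are
\[
F(\mu,p)=\sum_\tau\mu(\tau)\,\bE\bigl[d(\tau,p,b)\bigr],\qquad
V(\mu,p)=\sum_\tau\mu(\tau)\,\bP\bigl(d(\tau,p,b)\ne0\bigr).
\]

\begin{defn}[Equilibrium price]\rm
A price $p\in\Delta$ is an \emph{equilibrium price} of $\mu$ if $F(\mu,p)\le-\eta V(\mu,p)\one$.
\end{defn}

In equilibrium, therefore, the fees leave a surplus of every good in proportion to the volume of trade.

\section{Main results}\label{sec-main}

We begin with the idealized economy. The random fee makes mean demand continuous in prices, which gives the following lemma.

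\begin{lem}\label{lem:price}
Every idealized economy has an equilibrium price.
\end{lem}

For each $\mu$, select an equilibrium price $p(\mu)$ and write $v(\mu)=V(\mu,p(\mu))$. The selection is arbitrary and may be discontinuous. The next definition adapts the two central notions of Chen, Wu and Xu (2024).

\begin{defn}[Auxiliary mapping and direct trade profile]\rm
The \emph{auxiliary mapping} $\overline g_\mu\colon\Theta\to\cM(Z)$ sends $\tau$ to the distribution of $d(\tau,p(\mu),b)$. For a type profile $\theta\in\Theta^n$, the \emph{direct trade profile} is $(\overline g_\mu(\theta_i))_i$. Its \emph{realization} at fees $(b_i)_i$ is $(d(\theta_i,p(\mu),b_i))_i$.
\end{defn}

Let $\mu_\theta$ be the empirical distribution of $\theta$. If $\mu$ is close to $\mu_\theta$ and $v(\mu)$ is not too small, then the realization at independent fees is feasible with high probability. Strategy-proofness asks that the $\mu$ used for agent $i$ not depend on $\theta_i$, while market clearing asks that agents use the same $\mu$. The next lemma shows that the two demands are nearly compatible at every profile.

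\begin{lem}\label{lem:common}
For every finite set $\Theta$, every $\rho>0$ and all sufficiently large $n$, there are mappings $\widehat\mu\colon\Theta^n\to\cM(\Theta)$ and $\widehat\mu_1,\dots,\widehat\mu_n\colon\Theta^{n-1}\to\cM(\Theta)$ such that, for every $\theta\in\Theta^n$,
\begin{itemize}
\item[(i)] $\|\widehat\mu(\theta)-\mu_\theta\|_1\le\rho$, and $\|\widehat\mu_i(\theta_{-i})-\mu_\theta\|_1\le\rho$ for all $i$;
\item[(ii)] $\widehat\mu_i(\theta_{-i})=\widehat\mu(\theta)$ for all but at most $\rho n$ agents $i$.
\end{itemize}
\end{lem}

Our first main result combines this common estimate with a suitable realization of the direct trade profile.

\begin{thm}\label{thm:main1}
For every $\ell\ge2$ and $\varepsilon>0$ there is an integer $N$ with the following property. For all $n\ge N$ and all endowments in $[0,1]^\ell$, there is a strategy-proof, individually rational and balanced rule whose outcome is $\varepsilon$-Walrasian at every preference profile.
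\end{thm}

Letting $\varepsilon$ decrease slowly with $n$, we obtain rules $f^n$ whose outcomes are always $\varepsilon_n$-Walrasian, with $\varepsilon_n\to0$. The corollary below translates this into efficiency and into convergence of bundles.

\begin{cro}\label{coro}
Let $x^n$ be the outcome of $f^n$ at an arbitrary profile, with supporting price $p_n$.
\begin{itemize}
\item[(i)] For $\delta>\varepsilon_n$, no coalition $S$, including the whole population, has bundles $y_i\succsim_i x_i^n$ with $\sum_{i\in S}y_i\le\sum_{i\in S}\omega_i-\delta n\one$.
\item[(ii)] Suppose that all characteristics belong to a fixed finite set, with strictly positive endowments and continuous, strictly monotone, strictly convex preferences. Take any subsequence along which the distribution of characteristics converges and $p_n\to p$. Then $p$ is a Walrasian price of the limit economy, and $\frac1n\sum_i\|x_i^n-D_i(p)\|_1\to0$, where $D_i(p)$ is agent $i$'s Walrasian demand.
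\end{itemize}
\end{cro}

Part (ii) does not require the limit economy to be regular or to have a unique equilibrium.

\begin{rmk}\rm
The rule treats agents differently according to their names. Permuting the names uniformly at random gives an anonymous lottery over rules, each of which has all the properties in Theorem~\ref{thm:main1}.
\end{rmk}

\begin{rmk}\rm
Theorem~\ref{thm:main1} is an existence result. For fixed $\ell$, the number $N$ given by the proof is doubly exponential in a power of $1/\varepsilon$. We do not determine the best rate of convergence, and we do not claim that the rule is easy to compute.
\end{rmk}

Our second main result shows that a deterministic rule must break symmetry. It assumes neither individual rationality nor non-bossiness, and it allows goods to be discarded.

\begin{thm}\label{thm:main2}
Let $\ell=2$ and let $n$ be a multiple of $8$. Suppose that half of the agents own $(1,0)$ and half own $(0,1)$. For every strategy-proof and feasible rule that treats equals equally, there is a profile of Leontief preferences at which the outcome is not $10^{-6}$-Walrasian.
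\end{thm}

\section{Discussion}\label{sec-discussion}

Subsection~\ref{subsec-equal} gives the example that proves Theorem~\ref{thm:main2}. Subsection~\ref{subsec-auction} applies Theorem~\ref{thm:main1} to indivisible goods, and Subsection~\ref{subsec-literature} compares our results with earlier work.

\subsection{Failure of convergence under equal treatment}\label{subsec-equal}

The economy below has equilibria at both ends of the price simplex. Incentives on one side of the market force the rule to select the first, and incentives on the other side force it to select the second.

\begin{exam}\rm
Let $n=8k$. The $4k$ agents of group $L$ own $(1,0)$ and have utility $\min\{x_1,x_2/c_i\}$. The $4k$ agents of group $R$ own $(0,1)$ and have utility $\min\{x_1/c_i,x_2\}$. Each $c_i$ is $\frac12$ or $\frac32$. We consider only profiles in which each group has between $k$ and $3k$ agents with $c_i=\frac32$. Each of the four characteristics then has population share at least $\frac18$.

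Suppose that a strategy-proof and feasible rule treats equals equally and is $10^{-6}$-Walrasian at all these profiles. Fix one supporting price $p=(q,1-q)$ for each profile. Equal agents have equal gaps, so every gap is at most $\delta=10^{-5}$.

Let $a_i=(1,c_i)$ in $L$ and $a_i=(c_i,1)$ in $R$. Let $u_i$ be agent $i$'s utility, and put $w_i=p\cdot\omega_i/p\cdot a_i$. Her bundle is at least $u_ia_i$, and her gap is $(p\cdot\omega_i-u_i\,p\cdot a_i)_+$. As $p\cdot a_i\ge\frac12$, we have $u_i\ge w_i-2\delta$. Feasibility for the second good gives $\frac1n\sum_i(w_ia_{i2}-\omega_{i2})\le3\delta$, that is,
\begin{equation}\label{eq-psi}
q\,\Psi(q)\le6\delta,\qquad
\Psi(q)=\frac1{4k}\sum_{i\in L}\frac{c_i}{q+c_i(1-q)}-\frac1{4k}\sum_{i\in R}\frac{c_i}{1-q+c_iq}.
\end{equation}

Fix a \emph{base profile} with exactly $k$ agents of parameter $\frac32$ in each group. Switch agents of $L$ from $\frac12$ to $\frac32$ one at a time, and call the resulting profiles $P_k,\dots,P_{3k}$, where $P_k$ is the base profile. Along this path the mean parameter in $R$ is $\frac34$. By concavity in $c_i$, the second average in \eqref{eq-psi} is at most $3/(4-q)$. The first average is at least $1/(1+q)$. Hence $\Psi(q)\ge\frac89-\frac{24}{31}>\frac1{10}$ for $q\le\frac18$. By \eqref{eq-psi}, each $P_j$ is either \emph{low}, meaning $q\le60\delta$, or \emph{high}, meaning $q>\frac18$.

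At $P_{3k}$ the first average equals $1+q^2/(3+2q-q^2)$, so $q\Psi(q)\ge q^3/4$. This exceeds $6\delta$ when $q>\frac18$. Therefore $P_{3k}$ is low.

Suppose that $P_j$ is low and $P_{j-1}$ is high, and let $i$ be the agent whose report differs between them. At $P_j$, the numbers $u_h\,p\cdot a_h-p\cdot\omega_h$, one for each agent $h$, are at least $-\delta$ and have a nonpositive sum. At least $n/8$ of them equal agent $i$'s, so hers is at most $8\delta$. Since $p\cdot a_i\ge1$ and $p\cdot\omega_i=q$, we obtain $u_i\le68\delta$. If she reports $\frac12$ instead, the profile becomes $P_{j-1}$, and her reported utility is at least $2q/(1+q)-2\delta\ge\frac15$. Her bundle is then at least $(\frac15,\frac1{10})$, which gives her true utility at least $\frac1{15}$. This contradicts strategy-proofness.

By downward induction, the base profile has $q\le60\delta$. Exchanging the roles of the groups and of the goods shows that its supporting price also has $1-q\le60\delta$. This contradiction proves Theorem~\ref{thm:main2}.
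\end{exam}

\subsection{Double auctions with indivisible goods}\label{subsec-auction}

Because Theorem~\ref{thm:main1} allows discontinuous preferences, it applies to indivisible goods. Suppose there are $\ell-1$ such goods, and each agent initially owns at most one unit of each. Her utility is her valuation minus her payment, where the valuation is an arbitrary nondecreasing function $\phi_i\colon\bZ_+^{\ell-1}\to[0,1]$ known only to her. She may both buy and sell. \emph{Welfare} is the sum of the valuations.

\begin{prop}\label{prop:auction}
Fix $\ell$ and $\sigma,\varepsilon\in(0,1]$. Suppose that $n$ is sufficiently large and that the supply of each good is at least $\sigma n$. Then there is a deterministic, strategy-proof and individually rational mechanism that allocates exactly the available units, has payments summing to zero, and attains welfare within $\varepsilon n$ of the maximum at every valuation profile.
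\end{prop}

\subsection{Related literature}\label{subsec-literature}

The closest papers are Barber\`a and Jackson (1995), C\'ordoba and Hammond (1998) and Kovalenkov (2002). Theorem~\ref{thm:main1} shows that the limiting inefficiency found by Barber\`a and Jackson depends on their auxiliary axioms. The other two papers let agents trade at prices computed from the reports of others, and C\'ordoba and Hammond use a balancing agent. We borrow both devices. Their convergence results concern generic economies, and as far as we know neither paper obtains exact strategy-proofness, individual rationality and balance together. Our rule has all three properties and converges uniformly.

A second line of work weakens the incentive requirement. Roberts and Postlewaite (1976) show that gains from manipulation vanish where the equilibrium correspondence is continuous. Gul and Postlewaite (1992) use Bayesian incentive compatibility, and Azevedo and Budish (2019) introduce strategy-proofness in the large.

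Exact incentives and asymptotic efficiency have been combined in more specific markets. McAfee (1992) treats a double auction for one good with unit demands and supplies. Baliga and Vohra (2003) use random sampling, which Segal-Halevi, Hassidim and Aumann (2018) extend to several goods under substitutability conditions. Hashimoto (2018) approximates continuum mechanisms by random priority when a given supply is to be allocated. Proposition~\ref{prop:auction} needs neither randomization nor substitutability, although its guarantee is a loss per agent and not a fraction of the gains from trade.

Our method starts from Chen, Wu and Xu (2024), who take the idealized game as given and do not study the elicitation of characteristics. Smoothing demand by dispersing budgets is a familiar device; see Budish (2011). Goldberg and Hartline (2003) obtain agreement among report-independent estimates, with high probability, by rounding to a random grid. Lemma~\ref{lem:common} is a deterministic counterpart. Its proof combines a staggered tiling, of the kind studied by Vander Woude et al.\ (2022), with the halving argument from online learning (Littlestone, 1988). Finally, Aggarwal et al.\ (2011) showed that asymmetry can replace randomization in auctions, and Ben-Zwi, Newman and Wolfovitz (2015) used the local lemma for this purpose. We apply that technique to contracts among several agents, which is what secures exact feasibility.

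\section{Appendix}\label{sec-appendix}

\subsection{Technical preparations}

We use three standard facts; see McDiarmid (1989) and Alon and Spencer (2016).
\begin{itemize}
\item[(F1)] \emph{Bounded differences.} If $X$ is a function of $t$ independent random variables, and changing one of them changes $X$ by at most $c$, then $\bP(|X-\bE X|\ge a)\le2\exp(-2a^2/(tc^2))$.
\item[(F2)] \emph{Poisson counts.} Let finitely many items have independent Poisson counts with a common mean, and let the total $T$ have mean $\lambda$. Then $\bP(\lambda/2\le T\le2\lambda)\ge1-2e^{-\lambda/8}$. Given $T$, the counts are distributed as those of $T$ independent uniform draws from the items.
\item[(F3)] \emph{Local lemma.} Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $P$ and shares variables with at most $D$ events, itself included. If $ePD\le1$, then some outcome avoids all the events.
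\end{itemize}
Since every coordinate of a trade in $Z$ has absolute value at most $B$, we also have
\begin{equation}\label{eq-lip}
\|F(\mu,p)-F(\mu',p)\|_\infty\le B\|\mu-\mu'\|_1,\qquad
|V(\mu,p)-V(\mu',p)|\le\|\mu-\mu'\|_1 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:price}}

Fix $\mu$ and $p$. If $b$ is outside the finite set $\{-p\cdot z:z\in Z\}$, then $M(p',b)=M(p,b)$ for all $p'$ near $p$. By dominated convergence, $F(\mu,\cdot)$ is continuous. Brouwer's theorem gives a price $p$ that equals the Euclidean projection of $p+F(\mu,p)$ onto $\Delta$. Hence $p'\cdot F(\mu,p)\le p\cdot F(\mu,p)$ for all $p'\in\Delta$, and so every coordinate of $F(\mu,p)$ is at most $p\cdot F(\mu,p)$. Every nonzero trade in a menu has value at most $-\eta$, so $p\cdot F(\mu,p)\le-\eta V(\mu,p)$. \qed

\subsection{Proof of Lemma~\ref{lem:common}}

Let $r=|\Theta|$. Choose $k$ with $2\log_2(1+kr2^r)\le\rho k$, and put $Q=2^{kr}$. For $n\ge k$, divide the agents into $k$ fixed blocks of size at most $2n/k$. Let $h_j\in\bZ^\Theta$ count the types in block $j$.

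\smallskip\noindent\textbf{Step 1.} We define $\widehat\mu$ by rounding the blocks one after another. A \emph{word} of length $j$ is a sequence $w=(y_1,\dots,y_j)$ of vectors in $\bZ^\Theta$. For $j<k$, its \emph{offset} $o(w)\in\{0,\dots,Q-1\}$ is the integer whose binary digits are the parities of its $jr$ entries, in a fixed order. The empty word has offset $0$. For $h\in\bZ^\Theta$, define $R(w,h)\in\bZ^\Theta$ by
\[
R(w,h)(\tau)=\Bigl\lfloor\frac{h(\tau)+2o(w)}{2Q}\Bigr\rfloor .
\]
Given $\theta$, let $w_0$ be empty, and let $w_j$ be $w_{j-1}$ followed by $R(w_{j-1},h_j)$. We call $w_k$ the word of $\theta$. For each word that occurs, fix one profile having that word. Let $\widehat\mu(\theta)$ be the empirical distribution of the profile fixed for the word of $\theta$.

Two profiles with the same word use the same offsets, so their corresponding block counts differ by less than $2Q$. Hence
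\begin{equation}\label{eq-acc}
\|\widehat\mu(\theta)-\mu_\theta\|_1\le2Qkr/n .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We show that few words can be reached by perturbing the counts. Given $\theta$, form a tree of depth $k$ whose root is the empty word. The children of a node $w$ of length $j-1$ are the distinct words obtained by appending $R(w,h)$, where $h\in\bZ^\Theta$ and $\|h-h_j\|_\infty\le1$. Each coordinate of the appended vector takes one value or two consecutive values. Thus a node has at most $2^r$ children.

Distinct nodes of the same length $j<k$ have distinct offsets. Indeed, at the first position where they differ they extend a common parent, so some entry differs by exactly one and has different parity.

A node $w$ of length $j-1$ has more than one child only if $h_j(\tau)+2o(w)$ is congruent to $0$ or $-1$ modulo $2Q$ for some $\tau$. For each $\tau$, exactly one offset in $\{0,\dots,Q-1\}$ satisfies this condition. Therefore at most $r$ nodes of each length have more than one child, and the tree has at most $1+kr2^r$ leaves.

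\smallskip\noindent\textbf{Step 3.} We define $\widehat\mu_i$. Let $\Lambda(w)$ be the number of leaves that extend the node $w$. If $w$ has length $j$, this number depends only on $w$ and $h_{j+1},\dots,h_k$.

Let $i$ belong to block $j$. For $\tau\in\Theta$, let $w^\tau$ consist of the first $j$ vectors of the word of $(\tau,\theta_{-i})$. Then $w^\tau$ is a child of $w_{j-1}$ in the tree of $\theta$, and $\Lambda(w^\tau)$ is determined by $\tau$ and $\theta_{-i}$. Let $\tau^*$ maximize $\Lambda(w^\tau)$, with ties broken by a fixed order, and put
\[
\widehat\mu_i(\theta_{-i})=\widehat\mu(\tau^*,\theta_{-i}).
\]
By \eqref{eq-acc}, this is within $(2Qkr+2)/n$ of $\mu_\theta$. This proves (i) for large $n$.

If $w^{\tau^*}=w_j$, then $(\tau^*,\theta_{-i})$ and $\theta$ have the same word, because their later blocks coincide. In that case $\widehat\mu_i(\theta_{-i})=\widehat\mu(\theta)$. Otherwise $w_j$ has a sibling with at least as many leaves, so $\Lambda(w_j)\le\Lambda(w_{j-1})/2$. The sequence $\Lambda(w_0),\dots,\Lambda(w_k)$ is nonincreasing and ends at $1$, so this occurs for at most $\log_2(1+kr2^r)$ values of $j$. The corresponding blocks contain at most $\rho n$ agents, which proves (ii). \qed

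\subsection{Proof of Theorem~\ref{thm:main1}}

The hardest requirement is exact feasibility at profiles where agents disagree about whether the market is open. Step 1 introduces contracts and shows that many of them are acceptable at such profiles. Step 2 draws fees and contract offers at random, and Step 3 selects one realization that works everywhere. Step 4 defines the rule and checks incentives, Step 5 proves feasibility, and Step 6 bounds the competitive gap.

It is convenient to consider $n+1$ agents $0,1,\dots,n$. Agent $0$ will receive whatever is left over, and her report is ignored. Type profiles $\theta\in\Theta^n$ refer to the \emph{traders} $1,\dots,n$.

Take $m\ge\max\{2,(\ell+6)/\varepsilon\}$, and let $\eta,B,Z,\Theta,r$ be as in Subsection~\ref{subsec-large}. Define, in this order,
\begin{gather*}
s=2m^2(|Z|+1),\qquad \alpha=(2s|Z|)^{-s},\qquad
\kappa=\min\Bigl\{\frac1{4s^2r^s},\frac{\eta^2}{8sB}\Bigr\},\\
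\beta=\frac{\alpha\kappa}{16},\qquad
\rho=\min\Bigl\{\frac{\eta^2}{8B},\frac\beta B\Bigr\}.
\end{gather*}
These constants depend only on $\ell$ and $\varepsilon$, and $n$ is taken large in terms of them. Fix the mappings of Lemma~\ref{lem:common} for this $\rho$. Call an idealized economy $\mu$ \emph{open} if $v(\mu)\ge\eta$.

\smallskip\noindent\textbf{Step 1.} A \emph{plan} is a sequence $(z_1,\dots,z_s)\in Z^s$ with $\sum_jz_j\le-\one$. A \emph{contract} consists of a plan and an ordered list of $s$ distinct traders, its \emph{members}. The $j$th member is assigned $z_j$. A contract is \emph{accepted} at $\theta$ if every member accepts her assigned trade. Two contracts \emph{meet} if they share a member.

Let $K$ be the number of contracts, so that $0<K\le(n|Z|)^s$. By symmetry, each trader belongs to $sK/n$ contracts. Each contract therefore meets at most $s^2K/n$ contracts.

Call $\theta$ \emph{thick} if at least $\alpha K$ contracts are accepted at $\theta$. We claim that
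\begin{equation}\label{eq-thick}
\text{if $\mu$ is open and $\|\mu-\mu_\theta\|_1\le\rho$, then $\theta$ is thick.}
\end{equation}
Let $\nu=\frac1n\sum_i\overline g_\mu(\theta_i)$ be the distribution of trades under the direct trade profile. By \eqref{eq-lip}, its mean satisfies
\[
F(\mu_\theta,p(\mu))\le(-\eta^2+\rho B)\one\le-\tfrac12\eta^2\one .
\]
List $\lfloor s\nu(z)\rfloor$ copies of each $z\in Z$, and add zeros until the list has length $s$. Since $z\ge-\one$, we have $\lfloor s\nu(z)\rfloor z\le s\nu(z)z+\one$. The sum of the list is therefore at most $(-s\eta^2/2+|Z|)\one=-\one$, so the list is a plan.

Every nonzero $z$ in this plan has $\nu(z)\ge1/s$, and is chosen only by types that accept it. Hence every entry of the plan is accepted by at least $n/s$ traders. For $n\ge2s^2$, this gives at least $(n/s-s)^s\ge(n/2s)^s\ge\alpha K$ accepted contracts, and proves \eqref{eq-thick}.

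\smallskip\noindent\textbf{Step 2.} For a contract $C$, let $\theta_{-C}$ denote the types of the traders who are not members. Draw the following variables, all independently:
\begin{itemize}
\item a fee $b(i,\xi)$, uniform on $[\eta,2\eta]$, for each trader $i$ and each list $\xi$ of types of the other traders;
\item a count $Y(C,\xi)$, Poisson with mean $\kappa n/K$, for each contract $C$ and each list $\xi$ of types of its nonmembers.
\end{itemize}
Say that $C$ is \emph{marked} at $\theta$ if $Y(C,\theta_{-C})\ge1$. Say that $C$ is \emph{offered} at $\theta$ if it is marked at $\theta$ and, for every $\theta'$ with $\theta'_{-C}=\theta_{-C}$, no other contract that meets $C$ is marked at $\theta'$. This definition has two immediate consequences:
\begin{equation}\label{eq-offer}
\begin{gathered}
\text{whether $C$ is offered at $\theta$ depends only on $\theta_{-C}$;}\\
\text{distinct contracts offered at the same profile do not meet.}
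\end{gathered}
\end{equation}

Fix $\theta$ and write $\widehat\mu=\widehat\mu(\theta)$. Let
\[
\zeta_i=d\bigl(\theta_i,p(\widehat\mu),b(i,\theta_{-i})\bigr)
\]
be the realization of the direct trade profile of $\widehat\mu$. We show that the following statements hold except with exponentially small probability. By this we mean probability at most $c^{-1}e^{-cn}$, for some $c>0$ independent of $n$ and $\theta$.
\begin{itemize}
\item[(a)] $\frac1n\sum_i\zeta_i\le(-\eta v(\widehat\mu)+2\rho B)\one$, and at most $(v(\widehat\mu)+2\rho)n$ of the $\zeta_i$ are nonzero.
\item[(b)] At most $2\kappa n$ contracts are offered at $\theta$.
\item[(c)] If $\theta$ is thick, at least $\beta n$ contracts are both offered and accepted at $\theta$.
\end{itemize}

For (a), the $\zeta_i$ are independent and bounded. By \eqref{eq-lip} and Lemma~\ref{lem:common}(i), the expectation of $\frac1n\sum_i\zeta_i$ is at most $(-\eta v(\widehat\mu)+\rho B)\one$, and the expected fraction of nonzero trades is at most $v(\widehat\mu)+\rho$. Now apply (F1) to each coordinate and to this fraction.

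For (b) and (c), call the $K$ counts $Y(C,\theta_{-C})$ \emph{primary}. By (F2), their total $T$ lies in $[\kappa n/2,2\kappa n]$ except with exponentially small probability. This gives (b).

Suppose that $\theta$ is thick, and condition on such a value of $T$. The primary counts then arise from $T$ independent uniform draws of a contract. Call a draw \emph{good} if its contract is accepted and meets the contract of no other draw. Each draw is good with probability at least
\[
\alpha\bigl(1-Ts^2/n\bigr)\ge\alpha(1-2\kappa s^2)\ge\alpha/2 .
\]
The expected number of good draws is therefore at least $\alpha\kappa n/4$. Deleting one draw lowers this number by at most one. It raises the number by at most $s$, because the draws that become good are pairwise disjoint and all meet the deleted draw. Hence replacing one draw changes the number by at most $s+1$. By (F1), there are at least $\alpha\kappa n/8$ good draws except with exponentially small probability.

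Now condition on all primary counts, and let $C$ be the contract of a good draw. The primary count of every other contract that meets $C$ is zero. Thus $C$ is offered if the remaining counts $Y(C',\theta'_{-C'})$ in the definition of an offer are zero as well. There are at most $(s^2K/n)r^s$ of them, with total mean at most $\kappa s^2r^s\le\frac14$. They all vanish with probability at least $\frac34$.

Each of these remaining counts is not primary, so its argument differs from $\theta$ on a nonempty set of traders. That set consists of members of $C$. Since good draws are disjoint, they involve disjoint sets of such counts. The contracts of the good draws are therefore offered independently of one another. By (F1), at least half of them are offered except with exponentially small probability. This proves (c).

\smallskip\noindent\textbf{Step 3.} Let $E_\theta$ be the event that (a), (b) or (c) fails at $\theta$. It is determined by the fees $b(i,\theta_{-i})$ and by the counts $Y(C,\theta'_{-C})$, where $\theta'$ differs from $\theta$ in at most $s$ coordinates. If $E_\theta$ and $E_{\widetilde\theta}$ share a variable, then $\theta$ and $\widetilde\theta$ differ in at most $3s$ coordinates. Each event thus shares variables with at most $(nr)^{3s}$ events.

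This bound is polynomial in $n$, whereas $\bP(E_\theta)$ is exponentially small. By (F3), for large $n$ there is a realization of all fees and counts for which (a), (b) and (c) hold at every $\theta\in\Theta^n$. We fix such a realization. Nothing below is random.

\smallskip\noindent\textbf{Step 4.} Given the reports, compute the traders' types $\theta$. Trader $i$ receives a menu as follows.
\begin{itemize}
\item[(1)] Suppose she is a member of an offered contract, which assigns her $z$. Her menu is $\{0,z\}$ if all other members accept their trades, and $\{0\}$ otherwise.
\item[(2)] Suppose she is a member of no offered contract. Her menu is $M\bigl(p(\widehat\mu_i(\theta_{-i})),b(i,\theta_{-i})\bigr)$ if $\widehat\mu_i(\theta_{-i})$ is open, and $\{0\}$ otherwise.
\end{itemize}
Let $z_i$ be the best element of her menu according to $\theta_i$. The rule assigns
\[
x_i=\omega_i+z_i\quad(1\le i\le n),\qquad x_0=\omega_0-\sum_{i=1}^nz_i .
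\]

By \eqref{eq-offer}, the menu is well defined, and neither the applicable case nor the contract in case (1) depends on $\theta_i$. The menu is thus a function of $\theta_{-i}$. It contains $0$, so $x_i\ge0$ under any report, and $x_i\succsim_i\omega_i$ under a truthful one. A false report yields another element $z_i'$ of the same menu with $\omega_i+z_i'\ge0$. The true type ranks $z_i$ at least as high as $z_i'$, so $x_i\succsim_i\omega_i+z_i'$. Agent $0$ cannot affect the outcome.

The rule is therefore strategy-proof and balanced. It is also well defined and individually rational for agent $0$, provided that $\sum_iz_i\le0$.

\smallskip\noindent\textbf{Step 5.} We prove that $\sum_iz_i\le0$ at every $\theta$. If an offered contract is accepted, its members make their assigned trades, whose sum is at most $-\one$. If it is not accepted, all its members receive $0$.

Call trader $i$ a \emph{dissenter} if $\widehat\mu_i(\theta_{-i})\ne\widehat\mu$. By Lemma~\ref{lem:common}(ii), there are at most $\rho n$ dissenters. By (b), at most $2\kappa sn$ traders are members of offered contracts.

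Suppose first that $\widehat\mu$ is open. Every trader outside these two groups has $z_i=\zeta_i$, and every trader has $z_i\le\zeta_i+2B\one$. By (a) and the choice of $\rho$ and $\kappa$,
\[
\frac1n\sum_iz_i\le\bigl(-\eta^2+2\rho B+2B(\rho+2\kappa s)\bigr)\one\le0 .
\]

Suppose next that $\widehat\mu$ is not open. A trader in case (2) can make a nonzero trade only if her own estimate is open, and she is then a dissenter. If no trader has an open estimate, all trade comes from contracts, and the sum is nonpositive. If some trader has an open estimate, then $\theta$ is thick by Lemma~\ref{lem:common}(i) and \eqref{eq-thick}. In that case (c) gives
\[
\frac1n\sum_iz_i\le(-\beta+\rho B)\one\le0 .
\]

\smallskip\noindent\textbf{Step 6.} Call trader $i$ \emph{served} if $\theta_i$ ranks $z_i$ at least as high as $\zeta_i$. If $\widehat\mu$ is open, Step 5 shows that at most $(\rho+2\kappa s)n$ traders are not served. If it is not open, every trader with $\zeta_i=0$ is served, so by (a) at most $(\eta+2\rho)n$ are not. In both cases at most $2\eta n$ traders are not served.

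Write $p=p(\widehat\mu)$, and let
\[
p^*=\frac{p+\eta\one}{1+\ell\eta}\in\Delta .
\]
Let $i$ be served, and take $y\succsim_ix_i$ with $p^*\cdot y<p^*\cdot\omega_i$. For every good $h$,
\[
\eta y_h\le(p+\eta\one)\cdot y<(p+\eta\one)\cdot\omega_i\le1+\ell\eta,
\]
so $y_h<B$. Define $z$ by letting $z_h$ be the least multiple of $\eta$ strictly greater than $y_h-\omega_{ih}$. Then $z\in Z$ and $y\ll\omega_i+z\le y+\eta\one$.

By monotonicity, $\omega_i+z\succ_ix_i$. Hence $\theta_i$ ranks $z$ strictly above $z_i$, and so strictly above $\zeta_i$. It follows that $z\notin M(p,b(i,\theta_{-i}))$, which implies $p\cdot z>-2\eta$. Therefore $p\cdot(\omega_i-y)<3\eta$. Together with $\one\cdot(\omega_i-y)\le\ell$, this gives $p^*\cdot(\omega_i-y)\le(\ell+3)\eta$.

Thus every served trader has gap at most $(\ell+3)\eta$, and every other agent has gap at most $1$. For $n\ge m$,
\[
\frac1{n+1}\sum_{i=0}^n\gamma_i(p^*,x_i)\le(\ell+3)\eta+2\eta+\frac1{n+1}\le(\ell+6)\eta\le\varepsilon .
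\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{coro}}

For (i), such bundles would give $\delta n\le\sum_{i\in S}p_n\cdot(\omega_i-y_i)\le\varepsilon_nn$, a contradiction.

For (ii), use \eqref{eq-budget} and Markov's inequality to choose $\delta_n\to0$ such that all but $o(n)$ agents satisfy
\[
\gamma_i(p_n,x_i^n)+|p_n\cdot(x_i^n-\omega_i)|\le\delta_n .
\]
Call these agents \emph{typical}. Consider any sequence of typical agents, from economies of increasing size, who share a characteristic $(\omega,\succsim)$ and whose bundles converge to some $x$. Then $p\cdot x=p\cdot\omega$. If $y\succ x$, continuity makes $y$ eventually preferred to their bundles, so $p\cdot y\ge p\cdot\omega$. Equality is impossible: since $p\cdot\omega>0$, a slight contraction of $y$ would be strictly cheaper and still preferred to $x$. Hence $x$ is the demand at $p$, which is unique by strict convexity. Strict monotonicity then implies $p\gg0$.

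By balance, at least half of the agents have $\|x_i^n\|_1\le2\ell$. A sequence of the above kind therefore exists, and $p\gg0$. The bundles of all typical agents are then eventually bounded, so the preceding argument shows that $\|x_i^n-D_i(p)\|_1\to0$ uniformly over typical agents. By \eqref{eq-budget}, the bundles of the other agents have total value $o(n)$, and hence total norm $o(n)$. Thus $\frac1n\sum_i\|x_i^n-D_i(p)\|_1\to0$. Balance now implies that mean demand equals mean endowment in the limit economy. \qed

\subsection{Proof of Proposition~\ref{prop:auction}}

Let good $\ell$ be money, and credit each agent with one unit of it. Give her the monotone preference represented by $\phi_i(\lfloor x_1\rfloor,\dots,\lfloor x_{\ell-1}\rfloor)+x_\ell$. Apply the rule constructed for Theorem~\ref{thm:main1} with accuracy $\varepsilon'=\sigma\varepsilon/4$. Let $x$ be its outcome and $p$ a supporting price.

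Charge agent $i$ the amount $1-x_{i\ell}$. These payments sum to zero. Round down each trader's quantities of the indivisible goods, and give all remaining units to the agent whose report is ignored. Under any report, this leaves every trader's true utility unchanged, and it does not hurt the remaining agent. Strategy-proofness and individual rationality are therefore preserved.

Let $u_i$ be agent $i$'s utility at $x_i$, including the unit of credit. Then $u_i\ge1$ and $\frac1n\sum_iu_i\le2$. Let $(y_i)$ be a welfare-maximizing allocation of the indivisible goods, and let $Wn$ be the excess of its welfare over the welfare at $x$. The bundles $(y_i,u_i-\phi_i(y_i))$ are nonnegative and indifferent to the $x_i$. Together they use the available goods and $n-Wn$ units of money. Hence $p_\ell W\le\varepsilon'$.

The bundles $(0,u_i)$ are also at least as good as the $x_i$, which gives $\sigma(1-p_\ell)-p_\ell\le\varepsilon'$. Thus $p_\ell\ge(\sigma-\varepsilon')/(1+\sigma)\ge\sigma/4$, and $W\le\varepsilon$. The final rounding does not lower welfare. \qed

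\end{document}
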